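\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bp}{{b^+}}
\newcommand{\bn}{{b^-}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Gm}{\varGamma}
\newcommand{\bs}{\backslash}

\title[The image of theta lifts]
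{The image and the exact integrability of theta lifts to indefinite orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyazaki and Saito lifted the vector-valued cusp forms attached to an even lattice of signature $(\bp,\bn)$ to square integrable automorphic forms which generate a unitarizable submodule $\Pi$ of a degenerate principal series of $\OO(\bp,\bn)$. For $\bp\ge3$ and rank at least $6$ we prove the converse in every weight, cohomological or not: all square integrable forms of type $\Pi$ on congruence subgroups are such liftings. We determine the lattices for which the lifting is bijective in every weight at the level of the discriminant kernel, which gives exact multiplicities of $\Pi$. We also find the exact range of $r$ for which these forms lie in $L^r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an indefinite even lattice of signature $(\bp,\bn)$ and rank $b$, with discriminant group $D_L$. Let $G=\SO^+(L_\R)$, and let $\Gm_L\subset G$ be the discriminant kernel. For each integer $k\ge0$ with $\nu=k+\frac{\bp-\bn}{2}>1$, the work of Howe and Tan \cite{HT} provides a unitarizable irreducible submodule $\Pi=\Pi^{\bp,\bn}_{k,0}$ of a degenerate principal series. Put
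$$
\cA_k(\Gm)=\mathrm{Hom}_G\bigl(\Pi,L^2(\Gm\bs G)\bigr).
$$
Miyazaki and Saito \cite{MS} computed the Fourier expansions of the Borcherds theta liftings of cusp forms of weight $\nu$. They deduced that the liftings belong to $\Pi$ and, with an exception in signature $(3,1)$, are square integrable. Thus they obtained a map
$$
\vartheta_L:S_\nu(D_L)\longrightarrow\cA_k(\Gm_L).
$$

We sharpen this theorem for $\bp\ge3$, $b\ge6$ and all $k$ as above.
\begin{itemize}
\item For every congruence subgroup $\Gm$, each element of $\cA_k(\Gm)$ is a lifting attached to a sublattice of $L$ (Theorem \ref{main}).
\item The map $\vartheta_L$ is bijective in every weight if and only if the primitive vectors of $L'$ of each admissible positive norm and each class modulo $L$ form exactly one $\Gm_L$-orbit. This holds if $D_L$ can be generated by $b-4$ elements, and for odd $|D_L|$ it holds only then. In this case \emph{the multiplicity of $\Pi$ in $L^2(\Gm_L\bs G)$ equals $\dim S_\nu(D_L)$} (Corollary \ref{iso}).
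\item A noncuspidal $F\in\cA_k(\Gm)$ lies in $L^r$ if and only if $r<b-d-1$, where $d$ is the largest dimension of an isotropic subspace along which $F$ has a nonzero constant term. If $\bp\ge\bn+6$ or $\bn\ge\bp+2$, then the exact range for every $F\ne0$ is $r<\max(\bp-1,\bn+1)$ (Theorem \ref{Lr}).
\end{itemize}
For hyperbolic $n$-space the second result computes first Betti numbers and the multiplicity of the Laplace eigenvalue $n-2$ (Corollary \ref{hyp}). The first result is false for $\bp=2$, where $\dim\cA_k(\Gm_L)$ grows like $k^{\bn}$. The three signatures $(3,1)$, $(3,2)$ and $(4,1)$ are not treated here.

The closest earlier result is that of Bergeron, Millson and Moeglin \cite{BMM}, extended with Z.~Li to the residual spectrum in \cite[Section 6]{BLMM}. When $\Pi$ is cohomological, that is $k\ge\bn$, they show that an automorphic representation with real component $\Pi$ is a twist of an adelic theta lift. For large Witt index, J.-S.~Li's theory of singular forms \cite{Li} gives statements of the same kind. These results do not specify the lattice from which a given form is lifted. Our proof needs neither $k\ge\bn$ nor a large Witt index. The passage to a fixed lattice is in the spirit of Eichler's criterion and of the lattice model of Howe and Waldspurger at odd primes \cite{Wa}; see \cite{LY} for a related comparison of cycles in signature $(n,2)$. Injectivity has mostly been studied for the Kudla--Millson lift \cite{Br2,MZ,Me}, and for it we follow Metzler's method of cycle integrals \cite{Me}. Noncuspidality on certain groups $\SO(3,n+1)$ was shown by Kim and Yamauchi \cite{KY}.

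The main point is that a form of type $\Pi$ has a nonzero period over the stabilizer of some positive vector. We first show that its Fourier coefficients are invariant under their adelic stabilizers. This forces a linear relation among Hecke translates, a local version of the symmetry by which Heim and Murase \cite{HM} characterized the Maass space. The relation implies Maass relations, and these make the means of the form over expanding horospheres tend to a nonzero limit. When $\bn=1$, and only then, the first step uses Arthur parameters. We combine them with trivial zeros of twisted $L$-functions, an idea of Luo, Rudnick and Sarnak \cite{LRS}.

Section 2 collects the properties of $\Pi$ that we need, and Section 3 studies orbits of $\Gm_L$. In Section 4 we express the adjoint of $\vartheta_L$ by periods. Section 5 proves the nonvanishing of a period. The image of $\vartheta_L$ is determined in Section 6 and the integrability in Section 7.

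\section{The submodule $\Pi$ of a degenerate principal series}

Put $V=L_\Q$ and $Q(x)=(x,x)/2$. Throughout the paper
\begin{equation}\label{range}
\bp\ge3,\quad \bn\ge1,\quad b\ge6,\quad k\ge0,\quad \nu>1,
\end{equation}
and $\kappa=k+\bp-2$. Fix isotropic $z,z'\in V$ with $(z,z')=1$, and put $V_1=\langle z,z'\rangle^\perp$. The stabilizer $P$ of $\langle z\rangle$ has unipotent radical $N=n(V_1)$, where
$$
n(u)z=z,\quad n(u)x=x-(u,x)z\quad(x\in V_1),\quad n(u)z'=z'+u-Q(u)z .
$$
Let $m(t,g_1)$ act by $t$, $g_1$, $t^{-1}$ on $z$, $V_1$, $z'$, and put $a_y=m(y,1)\in G$ for $y>0$. Choose a decomposition $V_\R=V^+\oplus V^-$ into definite subspaces with $z\pm z'\in V^\pm$, and let $K=\SO(V^+)\times\SO(V^-)$.

For a harmonic polynomial $h\in\cH^k(V^+)$ set
$$
u_h(x)=h(x^+)\Vert x^+\Vert^{-2k-\bp+2},
$$
which is homogeneous of degree $-\kappa$. The restrictions of the $u_h$ to the light cone generate $\Pi$ and form its minimal $K$-type \cite[Section 2]{MS}. This type is irreducible under $K$ and occurs once, so $\Pi$ remains irreducible on $G$. We identify $F\in\cA_k(\Gm)$ with the family of images $F(g;h)$ of the $u_h$. Sums over $h$ run over a real orthonormal basis, and $(F,F')=\sum_h\int_{\Gm\bs G} F\overline{F'}$.

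For $\mu\in V_{1,\R}$, a \emph{$\mu$-functional} is a continuous functional $B$ on the smooth vectors of $\Pi$ with $B\circ n(u)=\be((\mu,u))B$. Let $\square_N$ be the Laplacian of $V_1$, viewed in the enveloping algebra of $N$.

\begin{lemma}\label{arch}
{\rm(i)} The Casimir operator acts by $(\nu-1)^2-(\frac b2-1)^2$ on $\Pi$, and also on the functions $u_h$ on $\{x^+\ne0\}$.

{\rm(ii)} If $Q(\mu)\neq0$, every $\mu$-functional is invariant under $\SO^+(V_{1,\R}\cap\mu^\perp)$.

{\rm(iii)} There is an $h$ such that $\square_Nu_h\ne0$ in $\Pi$ and all $\mu$-functionals with $Q(\mu)<0$ vanish on $u_h$.

{\rm(iv)} If $\bn=1$, then $\Pi$ is a Langlands quotient induced from $P$ with exponent $s_0=\frac b2-2$.
\end{lemma}

\begin{proof}
(i) The operator is $E(E+b-2)-(x,x)\square$, with $E$ the Euler operator and $\square$ the Laplacian of $V_\R$. We have $Eu_h=-\kappa u_h$ and $\square u_h=0$.

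(ii) The Lie algebra acts by the vector fields $X_{v,w}=(x,v)\partial_w-(x,w)\partial_v$. Take orthogonal $v,w\in V_{1,\R}\cap\mu^\perp$. As $z,\mu,v,w$ are mutually orthogonal, the Pl\"ucker identity gives
$$
X_{z,\mu}X_{v,w}-X_{z,v}X_{\mu,w}+X_{z,w}X_{\mu,v}=0 .
$$
Now $B\circ X_{z,v}=B\circ X_{z,w}=0$, while $B\circ X_{z,\mu}$ is a nonzero multiple of $B$. Hence $B\circ X_{v,w}=0$.

(iii) By \cite[Lemma 7.2 and Proposition 7.4]{MS}, for $h$ in a suitable basis, the restriction of $u_h$ to the open $N$-orbit is the Fourier transform of a nonzero integrable function carried by $\{Q>0\}$. So $\square_Nu_h\ne0$, and $u_h$ is killed by every Schwartz function on $N$ whose Fourier transform has support in $\{Q<0\}$.

(iv) For $k=0$, $\Pi$ is the spherical complementary series with exponent $\nu-1=s_0$. For $k\ge1$ it is the module with cohomology in degree one, whose Langlands data are given in \cite[Section 6]{VZ}.
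\end{proof}

\section{Orbits of discriminant kernels}

For $\gamma\in D_L$ and $0<n\in Q(\gamma)+\Z$ put
$$
X_L(n,\gamma)=\{x\in L+\gamma\mid Q(x)=n,\ x\text{ is primitive in }L'\}.
$$
We call $L$ \emph{transitive} if none of these sets contains more than one $\Gm_L$-orbit. Let $r_p(L)=b-\dim_{\mathbb F_p}D_L/pD_L$ be the rank of the Gram matrix modulo $p$.

\begin{lemma}\label{witt}
Let $M$ be an even $\Z_p$-lattice with $r_p(M)\ge4$ or $Q(M)\subset4p\Z_p$. Let $x,y$ be primitive in $M'$, with $Q(x)=Q(y)$ and $x-y\in M$. Then $y=gx$ for some $g\in\SO(M)$ which has trivial spinor norm and acts trivially on $M'/M$. If $r_p(M)\ge4$, every unit is the spinor norm of an element of $\SO(M)$ fixing $x$.
\end{lemma}

\begin{proof}
Put $v=x-y$, so that $(x,v)=Q(v)$. If $Q(v)$ is a unit, let $g$ be the reflection in $v$. Otherwise choose $u\in M$ with $(x,u)=1$ and $(y,u)\in\Z_p^\times$. This is possible because $M/pM$ is not a union of two hyperplanes. In the Clifford algebra put $c=yu+ux=1-vu$ and $c^*=1-uv$. Then
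$$
cx=yc,\qquad cc^*=(y,u)+Q(u)Q(v)\in\Z_p^\times,\qquad cw-wc=(v,w)u-(u,w)v
$$
for $w\in M'$. Right multiplication by $c^*$ preserves $\Z_pu+\Z_pv$, so $cwc^{-1}-w\in M$. Let $g$ be conjugation by $c$.

In both cases $gx=y$, the spinor norm of $g$ is a unit, and $g$ is trivial on $M'/M$. If $Q(M)\subset4p\Z_p$, we are in the second case and $cc^*\in1+4p\Z_p$ is a square. If $r_p(M)\ge4$, then $r_p(M\cap x^\perp)\ge2$. So $M\cap x^\perp$ contains a unimodular even plane, on which $Q$ takes all unit values. The corresponding reflections fix $x$ and are trivial on $M'/M$. They correct the determinant and the spinor norm of $g$, and they give the last assertion.
\end{proof}

\begin{proposition}\label{orbits}
{\rm(i)} If every $L_p$ satisfies the hypothesis of Lemma \ref{witt}, then $L$ is transitive. In particular, for any $L$, the lattice $lL$ is transitive when $4|D_L|$ divides $l$.

{\rm(ii)} If $r_p(L)\ge4$ for all $p$, every $X_L(n,\gamma)$ is exactly one orbit.

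{\rm(iii)} If $r_p(L)\le3$ for an odd $p$, some $X_L(n,\gamma)$ is empty or contains two orbits.
\end{proposition}

\begin{proof}
(i) Let $x,y\in X_L(n,\gamma)$. The space $x^\perp$ is indefinite of dimension at least $5$, so its rational spinor norm is surjective. Hence $y=gx$ with $g\in\Spin(V)(\Q)$. Lemma \ref{witt} gives $g_f\in\Spin(V)(\A_f)$ which preserves $L$, is trivial on $D_L$ and sends $x$ to $y$. By strong approximation we can choose $g'\in\Spin(x^\perp)(\Q)$ close to $g^{-1}g_f$. Then $gg'$ maps into $\Gm_L$ and sends $x$ to $y$.

(ii) By \cite[Corollary 1.13.5]{Ni}, $L=\langle e,e'\rangle\oplus L_1$ with a unimodular hyperbolic pair $e,e'$. Representing $\gamma$ in $L_1'$, we have $e+(n-Q(\gamma))e'+\gamma\in X_L(n,\gamma)$.

(iii) If $r_p=0$, then $L\subset pL'$ and $X_L(n,0)=\emptyset$. Otherwise let $L_0$ be a unimodular Jordan component of $L_p$, and let $\bar L=L/(L\cap pL')=L_0/pL_0$. An element of $\Gm_L$ extends by the identity to an even unimodular lattice containing $L$. So its spinor norm is a unit everywhere and positive, hence trivial. The discriminant kernel of $\OO(L_p)$ is the product of $\OO(L_0)$ and a pro-$p$ group acting trivially on $\bar L$. Hence $\Gm_L$ acts on $\bar L$ through the spinor kernel $\Omega\subset\SO(\bar L)$.

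There are $\bar x\ne0$ and $g_0\in\OO(L_0)$ with $g_0\bar x\notin\Omega\bar x$: take $\bar x$ anisotropic if $r_p\le2$ and isotropic if $r_p=3$. Lift $\bar x$ to a positive primitive $x\in L'$ lying in $L_p$. Strong approximation for $\Spin(V)$ gives a vector $y$ in the same set $X_L(n,\gamma)$ as $x$ and $p$-adically close to $g_0x$. Then $y\notin\Gm_Lx$.
\end{proof}

Note that every congruence subgroup contains $\Gm_{lL}$ for some $l$ as in (i).

\section{Theta liftings and periods}

\subsection{Growth estimates}
Let $s$ be the Witt index of $V$. For $j\le s$, let $t_j(g)$ be the larger of $1$ and the inverse of the $j$-th successive minimum of $g^{-1}L$, for the Euclidean norm defined by $V^\pm$. Put
$$
\alpha_j=t_1\cdots t_j,\qquad \Xi=\prod_jt_j^{b/2-j}=\alpha_1\cdots\alpha_{s-1}\alpha_s^{b/2-s}.
$$
On Siegel sets the $t_j$ are comparable to the torus coordinates, and $\Xi^2$ to the modulus character. Therefore
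\begin{equation}\label{crit}
\prod_jt_j^{e_j}\in L^1(\Gm_L\bs G)\iff e_1+\dots+e_j<j(b-j-1)\quad(1\le j\le s).
\end{equation}
Since $\alpha_j^{-1}$ is comparable to the least covolume of a sublattice of rank $j$, we have
\begin{equation}\label{transl}
\Xi(gg')\ll\Vert g'\Vert^{O(1)}\Xi(g),\qquad \Xi(ga_y)\ll\max(y,y^{-1})^{b/2-1}\Xi(g).
\end{equation}

A square integrable automorphic form and its derivatives are $O(\Xi^{1-\delta})$ for some $\delta>0$, by \cite[I.4.1 and I.4.11]{MW}. For a Schwartz function $\Phi$ one has $\sum_{x\in L'}|\Phi(g^{-1}x)|\ll\alpha_s(g)$. By (\ref{crit}), $\Xi^{2-2\delta}$ and $\Xi^{1-\delta}\alpha_s$ are integrable. Let $G_x$ and $\Gm_x$ be the stabilizers of $0\ne x\in V$. Unfolding a sum over $\Gm_Lx$ and using (\ref{transl}), we see that $\Xi^{1-\delta}$ is integrable on $\Gm_x\bs G_x$. These bounds justify the interchanges of integrals below.

\subsection{The adjoint of the lifting}
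For $\tau$ with imaginary part $y>0$, the series
$$
\Theta_L(\tau,g;h)=y^{\bn/2}\sum_{x\in L'}h\bigl((g^{-1}x)^+\bigr)
e^{-2\pi y\Vert(g^{-1}x)^-\Vert^2}\be(Q(x)\tau)\mathfrak e_{x+L}
$$
has weight $\nu$ for the Weil representation \cite[Theorem 4.1]{Bo}. The lifting of $f\in S_\nu(D_L)$ is the Petersson product $\vartheta_L(f)(g;h)=(f,\Theta_L(\cdot,g;\bar h))$. It lies in $\cA_k(\Gm_L)$ by \cite[Theorem 6.4 and Section 7]{MS}, where $\nu>\frac32$. The same holds for $\nu=\frac32$. Indeed, then $b\ge7$ and $\alpha_s\in L^2$, and $\Pi$ is still the Howe lift of the holomorphic discrete series of weight $\nu$ \cite{Ho}.

For $F\in\cA_k(\Gm_L)$ put
$$
I_F(\tau)=\sum_h\int_{\Gm_L\bs G}F(g;h)\Theta_L(\tau,g;h)\,dg ,
$$
so that $(\vartheta_L(f),F)=(f,I_F)$. For $Q(x)>0$ we give the hyperboloid $Gx$ the invariant measure $d\xi=\Vert\xi^+\Vert^{\bp-2}d\sigma\,d\xi^-$, where $\sigma=\xi^+/\Vert\xi^+\Vert$. This fixes a measure on $G_x$, and we write $\vol(x)=\vol(\Gm_x\bs G_x)$.

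\begin{proposition}\label{adjoint}
For every $x\in V$ with $Q(x)>0$ there is a number $\cP_F(x)$ with
\begin{equation}\label{period}
\vol(x)^{-1}\int_{\Gm_x\bs G_x}F(\eta g;h)\,d\eta=\cP_F(x)\,u_h(g^{-1}x).
\end{equation}
Moreover $I_F\in S_\nu(D_L)$, and with a constant $C>0$,
\begin{equation}\label{IF}
I_F(\tau)=C\sum_{x\in\Gm_L\bs L',\ Q(x)>0}\vol(x)\cP_F(x)\be(Q(x)\tau)\mathfrak e_{x+L}.
\end{equation}
\end{proposition}

\begin{proof}
For $x\ne0$ put $F_x(g^{-1}x;h)=\int_{\Gm_x\bs G_x}F(\eta g;h)d\eta$. The orbit of $x$ contributes to $I_F$ the term
\begin{equation}\label{term}
\be(Q(x)\tau)\mathfrak e_{x+L}\cdot y^{\bn/2}\sum_h\int_{Gx}F_x(\xi;h)h(\xi^+)e^{-2\pi y\Vert\xi^-\Vert^2}d\xi .
\end{equation}
The zero vector contributes nothing, since $F$ is orthogonal to the constants.

The Casimir operators of the two members of the dual pair correspond \cite{Ho}. So by Lemma \ref{arch} (i), $y^{\nu/2}I_F$ is an eigenfunction of moderate growth of the weight $\nu$ Laplacian, with eigenvalue $\frac\nu2(1-\frac\nu2)$. Its constant term is a combination of $y^{\nu/2}$ and $y^{1-\nu/2}$. For isotropic $x$, (\ref{transl}) gives $F_x(\xi;h)\ll\max(\Vert\xi\Vert,\Vert\xi\Vert^{-1})^{b/2-1}$. There are finitely many orbits of primitive isotropic vectors, and the measure on the cone has degree $b-2$. Hence the constant term is
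$$
\ll y^{b/4}\sum_{n\ge1}(n\sqrt y)^{1-b/2}\ll y^{1/2}\qquad(y\ge1).
$$
As $\nu>1$, the term $y^{\nu/2}$ is absent and $y^{\nu/2}I_F$ is square integrable. A square integrable eigenfunction of weight $\ell$ has eigenvalue at least $\frac\ell2(1-\frac\ell2)$, with equality only for holomorphic forms. Thus $I_F\in S_\nu(D_L)$.

If $\bn=1$, inserting the factor $y(g^{-1}x)^-$ in $\Theta_L$ gives a kernel of weight $\nu-1$, and an integral $I'_F$. The same reasoning shows that $I'_F$ is square integrable with the same eigenvalue. Here $\nu\ge2$, so this eigenvalue is too small for weight $\nu-1$. Hence $I'_F=0$.

Now let $Q(x)>0$. By $K$-equivariance $F_x(\xi;h)=h(\sigma)\phi(\xi^-)$ with $\phi$ smooth and $\SO(V^-)$-invariant. In the radial coordinate $t$ given by $\xi^-=\Vert x\Vert\sinh t$, the Casimir equation is
$$
\phi''+\bigl((\bp-1)\tanh t+(\bn-1)\coth t\bigr)\phi'+\frac{k\kappa}{\cosh^2t}\phi=\kappa(\kappa-b+2)\phi .
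$$
Its smooth even solutions are the multiples of $(\cosh t)^{-\kappa}$, which corresponds to $u_h$. This proves (\ref{period}) for $\bn\ge2$.

For $\bn=1$ we must exclude an odd part, and we may replace $L$ by a transitive sublattice $lL$. Take $x\in L'$ of least positive norm for which the odd part is nonzero. Then $x$ is primitive, and only its orbit contributes to the coefficient of $I'_F$ of index $(Q(x),x+L)$. As a function of $y$, the integral in this contribution is the Laplace transform of a nonzero function. This contradicts $I'_F=0$.

Finally insert (\ref{period}) into (\ref{term}). The powers of $\Vert\xi^+\Vert$ cancel, and the Gaussian integral over $V^-$ cancels $y^{\bn/2}$. This gives (\ref{IF}).
\end{proof}

The number $\cP_F(x)$ does not change on passing to a subgroup of finite index, and $\cP_F(tx)=t^\kappa\cP_F(x)$ for rational $t>0$.

\subsection{Periods of theta lifts}

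\begin{proposition}\label{liftperiod}
Let $f\in S_\nu(D_L)$ have Fourier coefficients $c(n,\gamma)$. With a constant $C\neq0$ depending only on $k$ and $\bp$, one has for $x\in X_L(n,\gamma)$
$$
\cP_{\vartheta_L(f)}(x)=C\sum_{e\ge1}e^{-\kappa}c(e^2n,e\gamma).
$$
The series converges absolutely for all $(n,\gamma)$, even with $\kappa$ replaced by $\kappa-\frac14$.
\end{proposition}

\begin{proof}
The Parseval bound $\sum_{n\le T}|c(n,\gamma)|^2\ll T^\nu$ gives $\sum_{e\le T}|c(e^2n,e\gamma)|\ll T^{\nu+1/2}$. Since $\kappa=\nu+\frac b2-2\ge\nu+1$, the last assertion follows.

As $\dim x^\perp\ge5$, the Siegel--Weil formula \cite{We} identifies the adelic mean over $\OO(x^\perp)$ of a theta series of $x^\perp$ with an absolutely convergent Eisenstein series. The integral against a nontrivial automorphic character of $\OO(x^\perp)$ vanishes by unfolding. Indeed, the stabilizer of any vector contains the orthogonal group of a ternary space, on which the character is nontrivial. So the mean over $\Spin(x^\perp)$, which is the mean over $\Gm_x\bs G_x$, is the same Eisenstein series.

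Choose $g$ with $g^{-1}x\in V^+$. It follows that the mean of $\Theta_L(\tau,\eta g;h)$ over $\eta$ is the Poincar\'e series of weight $\nu$ formed from the terms in $\Q x$, namely from
$$
\theta_x(\tau)=y^{\bn/2}\sum_{e\in\Z}h(eg^{-1}x)\be(e^2n\tau)\mathfrak e_{e\gamma}.
$$
We unfold its Petersson product with $f$. As $y\to0$ we have $f\ll y^{-\nu/2}$, and the mean of $|\theta_x|$ over $\mathrm{Re}\,\tau$ is $O(y^{(\bn-k)/2-1/4})$ by Parseval. So the unfolded integral is dominated near $0$ by $\int y^{(b-9)/4}dy<\infty$. Since $c(n,-\gamma)=(-1)^kc(n,\gamma)$, it is a fixed nonzero multiple of
$$
h(g^{-1}x)\sum_{e\ge1}e^kc(e^2n,e\gamma)\int_0^\infty \exp(-4\pi e^2ny)\,y^{k+\bp/2-2}dy ,
$$
which gives the formula.
\end{proof}

\section{Fourier expansions of automorphic forms of type $\Pi$}

Let $\bG=\SO(V)$. Let $\pi$ be an irreducible subrepresentation of $L^2(\bG(\Q)\bs\bG(\A))$ whose real component restricts to $\Pi$. This section proves the following theorem.

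\begin{theorem}\label{key}
There are $\lambda\in V$ with $Q(\lambda)>0$, an automorphic form $\varphi\in\pi$ and $g\in\bG(\A)$ such that the mean of $\varphi(\eta g)$ over $\Spin(\lambda^\perp)(\Q)\bs\Spin(\lambda^\perp)(\A)$ is nonzero.
\end{theorem}

We regard quadratic Hecke characters as characters of $\bG(\A)$ through the spinor norm. The theorem is unaffected by twisting $\pi$ by them. With the standard additive character $\psi$, put
$$
\varphi_\mu(g)=\int_{V_1\bs V_{1,\A}}\varphi(n(u)g)\psi(-(\mu,u))du,\qquad W_\mu=V_1\cap\mu^\perp\qquad(\mu\in V_1).
$$
For rational $t,g_1$ we have $\varphi_\mu(m(t,g_1)g)=\varphi_{tg_1^{-1}\mu}(g)$. By weak approximation, a smooth $\varphi\in\pi$ is zero as soon as it vanishes on $\bG(\A^T)$ for a finite set $T$ of places.

\subsection{Invariance of Fourier coefficients}

\begin{lemma}\label{rankone}
Suppose $\bn=1$. For infinitely many $p$, a twist of $\pi_p$ is a subquotient of a representation induced from a character of $P(\Q_p)$.
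\end{lemma}

\begin{proof}
We use the Arthur parameter of $\pi$; see \cite{Ar}, and \cite{CZ,Is} for inner forms. (The weighted fundamental lemma on which these works rest is proved in \cite{HD}.) It consists of unitary self-dual cuspidal representations $\tau_i$ of $\GL_{n_i}$ and integers $d_i\ge1$ with $\sum n_id_i=2[b/2]$. Here $\tau_i$ is symplectic if $d_i\equiv b \bmod 2$ and orthogonal otherwise. Outside a finite set $S$, the Satake parameter of $\pi$ is the union of those of the $\tau_i|\cdot|^j$, for $j=\frac{d_i-1}2,\frac{d_i-3}2,\dots,\frac{1-d_i}2$. We claim that some $d_i\ge b-3$.

Suppose first that $\pi$ is not cuspidal. Its constant term embeds it in a representation induced from $P(\A)$ with a negative exponent. By Lemma \ref{arch} (iv) this exponent is $-s_0$. So almost every $\pi_p$ has a Satake eigenvalue of absolute value $p^{s_0}$. Those of $\tau_{i,p}$ are less than $p^{1/2}$ in absolute value by the Jacquet--Shalika bound, and the claim follows.

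Suppose next that $\pi$ is cuspidal. It occurs in the restriction of a cuspidal representation $\tilde\pi$ of $\OO(V)(\A)$. For a Dirichlet character $\chi$ with $\chi^2\ne1$, the complete standard $L$-function of $\tilde\pi\times\chi$, with local factors defined by the Langlands classification, is entire \cite{Ya}. By Lemma \ref{arch} (iv), its real factor has a pole at $s_0$ for one of the two parities of $\chi$. For all nonquadratic $\chi$ of that parity we get
\begin{equation}\label{zero}
\prod_{i,j}L^S(s_0+j,\tau_i\times\chi)=0 .
\end{equation}
Assume that all $d_i\le b-4$. Then $s_0+j\ge1$, and the factor does not vanish, unless $d_i=b-4$ and $s_0+j=\frac12$. Such a $\tau_i$ is symplectic, and $b/(b-4)\le3$. So there is at most one of them, and it lives on $\GL_2$. Choose $\chi_1$ of the required parity with $\chi_1^4\ne1$. Then $\tau_i\otimes\chi_1$ is not self-dual, so by \cite{FH} it has an even quadratic twist with nonzero central value. This contradicts (\ref{zero}) and proves the claim.

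If $d_i\ge b-3$, then either $\tau_i$ is a quadratic character and $d_i\equiv b-3\bmod2$, or $b=6$, $d_i=3$ and $\tau_i$ is orthogonal on $\GL_2$. In the second case $\tau_{i,p}$ has Satake parameter $\{1,-1\}$ at the infinitely many $p$ where its central character is $-1$. So for infinitely many $p$ the parameter of $\pi_p$ contains $\epsilon p^{s_0},\epsilon p^{s_0-1},\dots,\epsilon p^{-s_0}$ with $\epsilon=\pm1$. After a twist by $\epsilon$, this is the parameter of a representation induced from a character of $\GL_1$ and the trivial representation of $\SO(V_1)$.
\end{proof}

\begin{lemma}\label{spin}
If $Q(\mu)>0$, then $\varphi_\mu$ is left $\Spin(W_\mu)(\A)$-invariant for all smooth $\varphi\in\pi$.
\end{lemma}

\begin{proof}
It is invariant under $\Spin(W_\mu)(\Q)$, and $\dim W_\mu\ge3$. By strong approximation it suffices to prove invariance at one place where $W_\mu$ is isotropic. If $\bn\ge2$, the real place works by Lemma \ref{arch} (ii).

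If $\bn=1$, take $p$ as in Lemma \ref{rankone} with $W_\mu$ isotropic at $p$. Consider the $N$-orbits of isotropic lines. Outside the open orbit, each stabilizer contains $n(x^\perp)$ for a nonzero isotropic $x\in V_{1,p}$, and $\psi((\mu,\cdot))$ is nontrivial there. So the twisted Jacquet module of the induced representation has dimension one, and that of $\pi_p$ has dimension at most one. The perfect group $\Spin(W_\mu)(\Q_p)$ acts trivially on it.
\end{proof}

The spinor norm identifies $\SO(W_\mu)(\A)/\SO(W_\mu)(\Q)\Spin(W_\mu)(\A)$ with $\A^\times/\Q^\times\A^{\times2}$. Hence for $Q(\mu)>0$ we have a finite sum
$$
\varphi_\mu(g)=\sum_\chi B_{\mu,\chi}(\pi(g)\varphi),
$$
where $\chi$ is quadratic and the functional $B_{\mu,\chi}$ transforms under $\SO(W_\mu)(\A)$ by $\chi$.

Take a nonzero $\varphi$ whose real component is the vector of Lemma \ref{arch} (iii). If all its coefficients with $Q(\mu)>0$ vanished on $\bG(\A_f)$, then so would all coefficients of $\square_N\varphi$, which is impossible. After twisting $\pi$, we may therefore fix $\lambda\in V_1$ with $Q(\lambda)>0$ and a factorizable automorphic form $\varphi\in\pi$ with $B_{\lambda,1}(\varphi)\ne0$.

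Fix an even lattice $\Lambda_1\subset V_1$, which splits a unimodular hyperbolic plane if $V_1$ is isotropic. Put $\Lambda=\Z z\oplus\Z z'\oplus\Lambda_1$. Let $S\supset\{2,\infty\}$ be a finite set such that, for $p\notin S$, $\Lambda_p$ is unimodular, $\lambda\in\Lambda_p$, $Q(\lambda)\in\Z_p^\times$, and the component $v_p$ of $\varphi$ is fixed by $\SO(\Lambda_p)$.

\subsection{The Maass relations}
Let $p\notin S$, and write $\Lambda_{1,p}=\langle z_1,z_1'\rangle\oplus\Lambda_2$ with a hyperbolic pair $z_1,z_1'$. Let $\varpi$ multiply $z_1$ by $p$ and $z_1'$ by $p^{-1}$, and fix $\Lambda_2$. To a self-dual lattice $g\Lambda_p$ we attach the vector $gv_p$. The self-dual lattices containing
$$
M=\langle z,z_1,pz',pz_1'\rangle\oplus\Lambda_2
$$
correspond to the isotropic planes of the split space $M'/M\simeq\mathbb F_p^4$. These form two families of $p+1$ planes. The sums of the attached vectors over the two families are
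\begin{align*}
w_1&=\sum_{c\bmod p}n(cz_1/p)v_p+m(p^{-1},\varpi^{-1})v_p,\\
w_2&=\sum_{c\bmod p}n(cz_1')m(1,\varpi^{-1})v_p+m(p^{-1},1)v_p .
\end{align*}
Put $w_p^\pm=w_1\pm w_2$. An unramified twist with $\chi(p)=-1$ exchanges $w_p^+$ and $w_p^-$.

\begin{proposition}\label{relation}
One has $w_p^-=0$ for all $p\notin S$. Moreover $B_{\mu,\chi}=0$ for $\chi\ne1$.
\end{proposition}

\begin{proof}
Let $E_p$ be the operator of averaging over $n(p^{-1}\Lambda_2)$. Let $B$ be the functional on $\pi_p$ obtained from $B_{\mu,\chi}$ by fixing the other components. If $\chi$ is ramified at $p$, then $B=0$, by the Iwasawa decomposition and the last assertion of Lemma \ref{witt}. Otherwise write $\mu=\alpha z_1+\beta z_1'+r$ with $r\in\Lambda_2\otimes\Q_p$. We claim that
\begin{equation}\label{local}
B\bigl((1-E_p)w_p^\pm\bigr)=p\bigl(1\pm\chi(p)\bigr)B(v_p)
\end{equation}
if $\alpha\in\Z_p$, $\beta\in p\Z_p$ and $r$ is primitive in $\Lambda_2$, and that the left side vanishes otherwise.

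Indeed, $B\circ(1-E_p)$ is $0$ if $r\in p\Lambda_2$, and is $B$ if not. Also $B(m(t,g_1)v_p)=0$ unless $tg_1^{-1}\mu\in\Lambda_{1,p}$. So for $r\notin p\Lambda_2$ only the two sums over $c$ survive. They vanish unless the stated conditions hold, and then they equal $pB(v_p)$ and $pB(m(1,\varpi^{-1})v_p)$. In that case $\mu$ and $\varpi\mu$ are primitive, so $\varpi\mu=g_0\mu$ with $g_0\in\SO(\Lambda_{1,p})$ of trivial spinor norm, by Lemma \ref{witt}. The element $\varpi^{-1}g_0$ lies in $\SO(W_\mu)$ and has spinor norm $p$. This proves (\ref{local}).

Choose a prime $p'\ne p$ outside $S$ with $\chi(p')=\chi(p)$ for all quadratic $\chi$ unramified outside $S$. Change $\varphi$ at three places. At $p$ use $(1-E_p)w_p^-$, and at $p'$ use $(1-E_{p'})w_{p'}^+$. At $\infty$ apply a Schwartz function on $N(\R)$ whose Fourier transform is supported in $\{Q>0\}$ and equals $1$ at $\lambda$. Consider the new vector on $\bG(\A^T)$, where $T=S\cup\{p,p'\}$. Its coefficients with $Q(\mu)\le0$ vanish by the choice at $\infty$. The others vanish by (\ref{local}), because $(1-\chi(p))(1+\chi(p'))=0$. So the new vector is zero, and one of its local components is zero.

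The real component is nonzero. So is the one at $p'$: by Lemma \ref{witt}, $\lambda$ is $\SO(\Lambda_{1,p'})$-equivalent to a primitive vector of $\Lambda_2$, and (\ref{local}) applies to the corresponding translate of $B_{\lambda,1}$. Thus $w_p^-$ is fixed by $n(p^{-1}\Lambda_2)$.

It is also fixed by the involution $\iota$ which exchanges $z$ with $pz'$ and $z_1$ with $pz_1'$ and fixes $\Lambda_2$, since $\iota$ preserves $M$ and each family. Take $u\in\Lambda_2$ with $Q(u)$ a unit. The trace of $\iota\,n(u/p)$ is $b-4-Q(u)/p$, so this element generates an unbounded group. Since $N$ acts nontrivially, $\pi_p$ is not a character, and its matrix coefficients vanish at infinity by the Howe--Moore theorem. Hence $w_p^-=0$.

The argument at $p'$ shows that $w_p^+\ne0$ for all $p\notin S$. If $B_{\mu,\chi}\ne0$, the first assertion for $\pi\otimes\chi$ gives $w_p^+=0$ for almost all $p$ with $\chi(p)=-1$. So $\chi=1$.
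\end{proof}

Let $Y$ be the quadric $Q(x)=Q(\lambda)$ in $V_1$. By the proposition we can write
$$
\varphi_\lambda(m(t,g_1))=\mathcal W(t,g_1^{-1}\lambda)
$$
with a function $\mathcal W$ on $\A^\times\times Y(\A)$. Let $e$ be a positive integer prime to $S$. Let $e^S$ be the idele equal to $e$ outside $S$ and to $1$ on $S$. Let $Y_e$ be the set of $x\in Y(\A)$ such that $x=\lambda$ on $S$ and $ex$ is primitive in $\Lambda_{1,p}$ for all $p\notin S$. For real $t>0$ put
$$
c_e(t)=\mathcal W(te^S,x),\qquad x\in Y_e .
$$
This is independent of $x$ by Lemma \ref{witt}, and $c_1(1)\ne0$. Let $l_0$ be a product of positive powers of the primes of $S$, so large that $m(t,1)$ fixes $\varphi$ for all units $t\equiv1\bmod l_0$ of $\hat\Z$.

\begin{corollary}\label{maass}
For positive $n\equiv1\bmod l_0$ one has $\displaystyle\varphi_{n\lambda}(a_y)=\sum_{e\mid n}\frac en\,c_e(ny)$.
\end{corollary}

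\begin{proof}
Let $B$ be a functional on $\pi_p$ obtained from $B_{\lambda,1}$, with $p\notin S$. By Lemma \ref{witt}, $B(m(t,g_1)v_p)$ depends only on $i=\mathrm{ord}_pt$ and on the largest $j$ with $tg_1^{-1}\lambda\in p^j\Lambda_{1,p}$. Call it $A(j,i)$; it vanishes for $j<0$. For $0\le j<i$ choose $g_1$ with $p^ig_1^{-1}\lambda=p^jz_1+p^{2i-j}Q(\lambda)z_1'$. Applying $B\circ m(p^i,g_1)$ to $w_p^-=0$ gives
$$
pA(j,i)+A(j,i-1)=pA(j+1,i)+A(j-1,i-1).
$$
By induction $A(j,i)-A(j-1,i)=p^{-j}A(0,i-j)$, so $A(i,i)=\sum_{j=0}^ip^{-j}A(0,i-j)$. Apply this at each $p\mid n$ to $\varphi_{n\lambda}(a_y)=\varphi_\lambda(m(n,1)a_y)$.
\end{proof}

\subsection{Means over horospheres}

\begin{lemma}\label{horo}
Let $H$ be $G$ or $G_\lambda$, and let $\Gm$ be an arithmetic subgroup of $H$. Let $\Psi$ be a positive power of $\Xi$ which is integrable on $\Gm\bs H$, and let $\phi=O(\Psi)$ be continuous on $\Gm\bs H$. Then the mean of $\phi$ over $(\Gm\cap N)\bs(H\cap N)a_y$ is bounded for $y\le1$, and tends to the mean over $\Gm\bs H$ as $y\to0$.
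\end{lemma}

\begin{proof}
Thicken the horosphere by a small neighbourhood $U$ of $1$ in the opposite parabolic subgroup. The sets $a_y^{-1}Ua_y$ stay bounded for $y\le1$. By (\ref{transl}), the mean of $\Psi1_{\Psi>R}$ over the horosphere is therefore $\ll\int_{\Gm\bs H}\Psi1_{\Psi>cR}$ with a fixed $c>0$, uniformly in $y$ and $R$. This gives the bound, and reduces the limit to compactly supported $\phi$. For those it is the usual consequence of mixing \cite{EM}.
\end{proof}

\begin{lemma}\label{summable}
Put $\bar c_e=\sup_{1\le t\le2}|c_e(t)|$. Then $\sum_e\bar c_e<\infty$.
\end{lemma}

\begin{proof}
We first find a compact $C\subset\SO(V_1)(\A)$ such that for large $e$
\begin{equation}\label{count}
\rho(e):=\#\bigl(Y(\Q)\cap CY_e\bigr)\gg_\varepsilon e^{b-4-\varepsilon}.
\end{equation}
The group $\SO(V_1)(\Q_S)$ is transitive on $Y(\Q_S)$. So in counting we may replace the condition $x=\lambda$ on $S$ by the condition that $x$ lie in a fixed compact neighbourhood of $\lambda$ in $Y(\Q_S)$. Call the enlarged set $Y_e'$.

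Suppose $V_1$ is anisotropic. The mean of $\#(Y(\Q)\cap g_1Y_e')$ over the compact quotient $\SO(V_1)(\Q)\bs\SO(V_1)(\A)$ is a fixed multiple of $\vol(Y_e')$. Scaling by $e$ and counting points modulo $p$ gives
$$
\frac{\vol(Y_e')}{\vol(Y_1')}=e^{b-4}\prod_{p\mid e}
\frac{\#\{0\ne x\in\Lambda_1/p\mid Q(x)=0\}}{\#\{x\in\Lambda_1/p\mid Q(x)=Q(\lambda)\}}\gg e^{b-4-\varepsilon}.
$$
Some $g_1$ in a fixed compact set attains at least the mean, which gives (\ref{count}).

Suppose $V_1$ is isotropic, so that $\Lambda_1=\langle z_1,z_1'\rangle\oplus\Lambda_2$ over $\Z$. For each prime $q\in(e,2e]$ there are $\gg q^{b-5}$ vectors $r\in\Lambda_2$ of size $O(q)$ with $Q(r)\equiv e^2Q(\lambda)\bmod q$. Each gives the point
$$
e^{-1}\bigl(qz_1+q^{-1}(e^2Q(\lambda)-Q(r))z_1'+r\bigr)
$$
of $Y_e'$, provided the neighbourhood was chosen large enough. Again (\ref{count}) follows.

Apply Parseval's identity and Lemma \ref{horo}, with $\Psi=\Xi^{2-2\delta}$, to $\varphi$, its derivatives and their translates. With Sobolev's inequality on the Levi subgroup we get
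$$
\sum_{\mu\in V_1}\ \sup_{m\in C'}|\varphi_\mu(a_{1/T}m)|^2\ll1\qquad(T\ge1)
$$
for each compact subset $C'$ of the adelic Levi subgroup. Let $T<e\le2T$ and $x\in Y(\Q)\cap CY_e$. Since $\varphi_{ex}(m(t,g_1))=\mathcal W(et,g_1^{-1}x)$, the term $\mu=ex$ is at least $\bar c_e^{\,2}$, for a suitable $C'$ independent of $T$. These vectors $\mu$ are distinct. Hence $\sum_{T<e\le2T}\rho(e)\bar c_e^{\,2}\ll1$. By Cauchy's inequality, $\sum_{T<e\le2T}\bar c_e\ll T^{(5-b)/2+\varepsilon}$, which suffices as $b\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Choose $\phi\in C_c^\infty((1,2))$ with $\int\phi(t)c_1(t)dt/t\ne0$, and let $l$ be a multiple of $l_0$. Integrate the translates $\pi(n(u\lambda))\varphi$ against a suitable Schwartz function of $u\in\A$. We obtain $\varphi'$ with
$$
\varphi'_{t\lambda}(a_y)=\phi(ty)1_{1+l\Z}(t)\varphi_{t\lambda}(a_y)\qquad(t\in\Q).
$$
By (\ref{transl}) we have $\varphi'\ll\Xi^{1-\delta}$ on $G$. The mean of $\varphi'$ over the horosphere of $G_\lambda$ is $\sum_{t\in\Q}\varphi'_{t\lambda}(a_y)$. By Corollary \ref{maass} it equals
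$$
\sum_{(e,l)=1}\ \sum_{\substack{d\ge1\\ de\equiv1\bmod l}}\frac1d\,\phi(dey)c_e(dey).
$$
The inner sum is a Riemann sum, and is $O(\bar c_e)$ uniformly in $y$. By Lemmas \ref{horo} and \ref{summable}, the mean of $\varphi'$ over $\Gm_\lambda\bs G_\lambda$ is therefore
$$
\frac1l\sum_{(e,l)=1}\int_0^\infty\phi(t)c_e(t)\frac{dt}t .
$$
If $l$ is divisible by all small primes, the term $e=1$ dominates and the mean is nonzero. So some translate of $\varphi$ has nonzero mean. By strong approximation this is its adelic mean over $\Spin(\lambda^\perp)$.
\end{proof}

\section{The image of the lifting}

\begin{proposition}\label{detect}
Let $\Gm$ be a congruence subgroup and $F\in\cA_k(\Gm)$. If $\cP_F(x)=0$ for all positive $x\in V$, then $F=0$.
\end{proposition}

\begin{proof}
We may assume that $\Gm\bs G$ is a component of $\bG(\Q)\bs\bG(\A)/K_f$ for a compact open $K_f$. Extend $F$ by zero. By strong approximation, each translate of the adelic quotient of $\Spin(x^\perp)$ lies in one component. If this is $\Gm\bs G$, its image is a translate of $\Gm_{x'}\bs G_{x'}$ for a positive $x'\in V$. So by (\ref{period}) all the means in Theorem \ref{key} vanish for $F$. They then vanish on the module generated by $F$, which is a sum of representations $\pi$ of the kind considered there. This module must be zero.
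\end{proof}

We now reach the main result. ``Every weight'' means every $k$ allowed by (\ref{range}).

\begin{theorem}\label{main}
Let $L$ be an even lattice with $\bp\ge3$, $\bn\ge1$ and $b\ge6$.

{\rm(i)} For each congruence subgroup $\Gm$ there is an $l$ such that, in every weight, $\cA_k(\Gm)\subset\vartheta_{lL}(S_\nu(D_{lL}))$. For $\Gm=\Gm_L$ one can take $l=4|D_L|$.

{\rm(ii)} The map $\vartheta_L:S_\nu(D_L)\to\cA_k(\Gm_L)$ is surjective in every weight if and only if no $X_L(n,\gamma)$ contains more than one $\Gm_L$-orbit.

{\rm(iii)} It is injective in every weight if and only if no $X_L(n,\gamma)$ is empty.
\end{theorem}

\begin{proof}
Suppose that $L$ is transitive, and that $F\ne0$ is orthogonal to the image. Then $I_F=0$, because $(\vartheta_L(I_F),F)=(I_F,I_F)$. By Proposition \ref{detect} we can take $x\in L'$ of least positive norm with $\cP_F(x)\ne0$. It is primitive, and its orbit is the only one contributing to the coefficient of index $(Q(x),x+L)$ in (\ref{IF}). This contradiction proves surjectivity. Assertion (i) now follows from Proposition \ref{orbits} (i).

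Suppose that no $X_L(n,\gamma)$ is empty and that $\vartheta_L(f)=0$. By Proposition \ref{liftperiod}, all the sums $\mathcal L(n,\gamma)=\sum_ee^{-\kappa}c(e^2n,e\gamma)$ vanish. With the M\"obius function $\boldsymbol\mu$ we get $c(n,\gamma)=\sum_d\boldsymbol\mu(d)d^{-\kappa}\mathcal L(d^2n,d\gamma)=0$, the double series being absolutely convergent.

For the two converses let $k$ be large. By \cite[Theorem 4.2]{MS}, the Poincar\'e series $P_{n,\gamma}$ lifts to $C\sum u_h(g^{-1}x)$, summed over all $x\in L+\gamma$ of norm $n$, with $C\ne0$ independent of $(n,\gamma)$. Hence
$$
P^*_{n,\gamma}=\sum_d\boldsymbol\mu(d)d^{-\kappa}\sum_{\substack{d\beta=\gamma\\ n/d^2\in Q(\beta)+\Z}}P_{n/d^2,\beta}
$$
lifts to the corresponding sum over $X_L(n,\gamma)$. By \cite[Theorem 1.4]{Br}, the $(n,\gamma)$-th coefficient of $P^*_{n,\gamma}$ has a positive limit as $k\to\infty$ through even values. So $\vartheta_L$ has a kernel for such large $k$ if $X_L(n,\gamma)=\emptyset$.

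Finally let $x,x'\in X_L(n,\gamma)$ be inequivalent, and put
$$
R_x(g;h)=\vol(x)^{-1}\sum_{v\in\Gm_Lx}u_h(g^{-1}v).
$$
For $l=4|D_L|$, the set $l^{-1}\Gm_Lx$ is a finite union of sets $X_{lL}(n/l^2,\beta)$. So $R_x$ is a lifting attached to $lL$, and it lies in $\cA_k(\Gm_L)$. Unfolding gives $(F,R_x)=C'\cP_F(x)$, where $C'>0$ depends only on $n$ and $k$. By Proposition \ref{liftperiod}, $R_x-R_{x'}$ is orthogonal to the image of $\vartheta_L$.

Choose $g$ such that $\pm x$ are the only vectors of norm $n$ in $L'\cap gV^+$. Take $h=(\xi_1+i\xi_2)^k$, with the first axis along $g^{-1}x$. All other vectors $v\in L'$ of norm $n$ have $\Vert(g^{-1}v)^+\Vert^2>2n$. By dominated convergence,
$$
(2n)^{\kappa/2}(R_x-R_{x'})(g;h)=\vol(x)^{-1}+(-1)^kc+o(1)\qquad(k\to\infty)
$$
with a constant $c$. So $R_x\ne R_{x'}$ for infinitely many $k$.
\end{proof}

Together with Proposition \ref{orbits} this gives the following.

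\begin{corollary}\label{iso}
If $D_L$ can be generated by $b-4$ elements, then $\vartheta_L$ is an isomorphism in every weight, and $\Pi$ occurs in $L^2(\Gm_L\bs G)$ with multiplicity $\dim S_\nu(D_L)$. When $|D_L|$ is odd, this condition is also necessary for $\vartheta_L$ to be an isomorphism in every weight.
\end{corollary}

\begin{corollary}\label{hyp}
Let $L$ have signature $(n,1)$ with $n\ge5$, and suppose that $D_L$ can be generated by $n-3$ elements. Then the first Betti number of the hyperbolic orbifold $\Gm_L\bs G/K$ is $\dim S_{(n+1)/2}(D_L)$. The Laplace eigenvalue $n-2$ has multiplicity $\dim S_{(n-1)/2}(D_L)$ in $L^2(\Gm_L\bs G/K)$.
\end{corollary}

\begin{proof}
The space $\cA_1(\Gm_L)$ consists of the square integrable harmonic $1$-forms, and these compute $H^1$ for $n\ge4$ by Zucker's theorem (see \cite{BLMM}). By Lemma \ref{arch} (i), $\cA_0(\Gm_L)$ is the eigenspace for $n-2$.
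\end{proof}

For example, for the even unimodular lattice of signature $(25,1)$ the eigenvalue $23$ is simple, and its eigenfunction is the lifting of $\Delta$.

\section{The exact integrability}

\subsection{Noncuspidality}
In the next lemma the theta lift may be formed with any Schwartz function.

\begin{lemma}\label{noncusp}
Suppose $b\ge8$. A nonzero function on $G$ which is a sum of theta lifts of holomorphic cusp forms of weight $\nu$ is not cuspidal.
\end{lemma}

\begin{proof}
Suppose it is, and extend it by zero to a cusp form on $\OO(V)(\A)$. Then some irreducible cuspidal $\tilde\pi$ is not orthogonal to the lifts of holomorphic forms of weight $\nu$. Its lift $\sigma$ to $\Mp_2(\A)$ is nonzero, and is cuspidal because $\tilde\pi$ is orthogonal to the constants. By \cite{Mo} and \cite[Theorem 1.3]{JS}, $\sigma$ is irreducible and lifts back to $\tilde\pi$. Thus $\sigma$ is holomorphic of weight $\nu$, and by the tower property \cite{Ra} its lift to $\OO(V_1)$ is zero.

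Choose $\lambda\in V_1$ with $Q(\lambda)>0$ such that $\sigma$ has nonzero Whittaker functions $W$ of index $Q(\lambda)$. Since $\dim V_1\ge6$, the Siegel--Weil formula and the unfolding in Proposition \ref{liftperiod} apply to $V_1$. They express the $\OO(W_\lambda)$-period of the lift as the absolutely convergent Euler product
$$
\int_{U(\A)\bs\SL_2(\A)}W(g)\overline{(\omega(g)\Phi)(\lambda)}\,dg ,
$$
where $\omega$ is the Weil representation and $U$ is the upper unipotent subgroup.

The real factor is a nonzero gamma integral if $\Phi_\infty$ is a Gaussian times a harmonic polynomial of degree $k$ not vanishing at $\lambda$. Such a polynomial exists since $\bp-1\ge2$. At a prime $p$ take $\Phi_p=\Phi'\otimes\Phi''$ on $\Q_p\lambda\oplus W_{\lambda,p}$, with $\Phi'$ the characteristic function of a small neighbourhood of $\lambda$. As $\dim W_\lambda\ge5$, the sections $(\omega(g)\Phi'')(0)$ fill out an irreducible principal series. We may thus take a section supported arbitrarily near the Borel subgroup, and the local factor is then a nonzero multiple of $W_p(1)$. Changing the data at finitely many places makes the product nonzero, a contradiction.
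\end{proof}

\subsection{The range of exponents}
For $0\ne F\in\cA_k(\Gm)$ and a rational isotropic subspace $U$, let $F_U$ be the constant term along its stabilizer. Let $d=d(F)$ be the largest dimension of a $U$ with $F_U\ne0$. Thus $d=0$ means that $F$ is cuspidal, and then $F$ is bounded.

\begin{theorem}\label{Lr}
Let $\Gm$ be a congruence subgroup, $0\ne F\in\cA_k(\Gm)$ and $1\le r<\infty$.

{\rm(i)} If $d\ge1$, then $F\in L^r(\Gm\bs G)$ if and only if $r<b-d-1$.

{\rm(ii)} One has $d\ge\min\bigl(\bp-2,\ \bn,\ \frac{b-7}2\bigr)$.

{\rm(iii)} If $\bp\ge\bn+6$ or $\bn\ge\bp+2$, then $F\in L^r(\Gm\bs G)$ if and only if $r<\max(\bp-1,\bn+1)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $F$ is a lifting. Its constant terms are described by \cite{Ra} and \cite[Proposition 6.2 and Corollary 6.3]{MS}. The constant term along the stabilizer of a flag equals $F_U$, where $U$ is the largest member. It transforms under $\GL(U_\R)$ by $|\det|$, and on $\OO(U^\perp/U)$ it is a theta lift of cusp forms of weight $\nu$. If $k\ge2$, then $d\le\bp-2$ by \cite[Theorem 5.7]{MS}. This applies in particular when $\bp=\bn$, so no split plane $U^\perp/U$ occurs.

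(i) The cuspidal exponents of $F$ are among the $\alpha_j$ with $j\le d$. So $F\ll\alpha_d^{1+\varepsilon}$ by \cite[I.4.1]{MW}. By (\ref{crit}), $\alpha_d^r$ is integrable for $r<b-d-1$, since $j(b-j-1)$ is nondecreasing for $j\le s$.

Conversely, take $U$ of dimension $d$ with $F_U\ne0$. Under the scalar $t\in\GL(U_\R)$, $F_U$ is multiplied by $t^d$ and the measure by $t^{-d(b-d-1)}$. Jensen's inequality on the unipotent radical, applied inside a Siegel set, gives
$$
\int_{\Gm\bs G}|F|^r\gg\int_1^\infty t^{dr-d(b-d-1)}\frac{dt}t .
$$
This diverges for $r\ge b-d-1$.

(ii) For such a $U$, a translate of $F_U$ gives a nonzero cuspidal theta lift in signature $(\bp-d,\bn-d)$, with the same $k$ and $\nu$. If the inequality failed, we would have $\bp-d\ge3$, $\bn-d\ge1$ and $b-2d\ge8$, contrary to Lemma \ref{noncusp}.

(iii) If $\bp\ge\bn+6$, then (ii) gives $d=\bn$. If $\bn\ge\bp+2$, then $k\ge2$, and (ii) gives $d=\bp-2$. Now apply (i).
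\end{proof}

\end{document}
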